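\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vep}{\varepsilon}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\pa}{\mathrm{P}_a}
\newcommand{\pag}{\mathrm{P}_a\mathrm{G}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title[Local obstructions: a short proof]
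{Local obstructions to the cohomological equation for locally Hamiltonian flows: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fr\k{a}czek and Kim introduced two families of invariant distributions, $\fd^k_{\sigma,j}$ and $\fC^k_{\sigma,l}$, supported at the saddles of a locally Hamiltonian flow. These distributions decide whether a solution of the cohomological equation over an interval exchange transformation extends to an equally smooth solution of $Xu=f$ on a minimal component. We give a short proof of their three main theorems, with the same loss of derivatives and the same norm estimates. Saddle loops and borderline exponents are included.

The proof rests on two observations. The $\fd^k_{\sigma,j}$ are coordinates on the cokernel of the model vector field acting on polynomials. The $\fC^k_{\sigma,l}$ can all be read from one derivative of the passage integral, by a single use of Cauchy's beta integral.
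\end{abstract}

\maketitle

\section{Introduction}

Let $\psi_\R=(\psi_t)_{t\in\R}$ be a \emph{locally Hamiltonian flow}, that is, a $C^\infty$-flow preserving a smooth area form on a compact connected orientable surface $M$. Let $X$ be its vector field. Given $f:M\to\C$, we ask how smooth a function $u$ can be if it satisfies
\begin{equation}\label{eq:coh}
u(\psi_tx)-u(x)=\int_0^tf(\psi_{t'}x)\,dt'.
\end{equation}
We abbreviate this \emph{cohomological equation} as $Xu=f$.

Throughout, the fixed points are isolated, every saddle connection is a loop, and every saddle $\sigma$ is \emph{perfect}. The last condition means that there is a chart $z=x+\iota y$ on a disc $U_\sigma$ centred at $\sigma$ in which the area form is $V\,dx\wedge dy$ and the local Hamiltonian is $H=\Im z^{m_\sigma}$, with $m_\sigma\geq2$. In this chart the flow is
\begin{equation}\label{eq:flow}
\dot z=m_\sigma\bar z^{\,m_\sigma-1}/V.
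\end{equation}

For typical minimal flows and for $f$ in weighted Sobolev spaces, the equation was solved by Forni \cite{Fo1,Fo2}. Its counterpart for interval exchange transformations (IETs) was studied by Marmi, Moussa and Yoccoz \cite{MMY,MY}, and local $C^\infty$-solutions near singular points by Roussarie \cite{Ro}. Fr\k{a}czek and Kim \cite{FK1,FK2}, building on \cite{FK0}, treated arbitrary smooth $f$ and flows with saddle loops. In \cite{FK1} they found all the obstructions coming from the saddles, and so reduced the problem to one about IETs. The purpose of this article is to give a short, self-contained proof of the main results of \cite{FK1}.

\subsection{Special representation and the end compactification}\label{sec:special}
We work in the setting of \cite{FK1}; see \cite{Ra} for background. Fix a minimal component $M'$ of the flow. It contains no periodic orbits, and each half-orbit in $M'$ either converges to a saddle or is dense in $M'$. We take the discs $U_\sigma$ so small that no saddle loop meets the open sectors
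\[
U_{\sigma,l}=\{z\in U_\sigma\setminus\{0\}:\ \pi l/m_\sigma<\Arg z<\pi(l+1)/m_\sigma\},\qquad 0\leq l<2m_\sigma .
\]
Then a sector which meets $M'$ lies in $M'$.

Let $I\subset M'$ be a transversal arc avoiding the saddle loops and parametrized by the invariant transverse measure $|dH|$. We assume that each end of $I$ is the point at which some separatrix, other than a loop, first meets $I$. The first return map $T:I\to I$ is an IET of $d$ intervals $I_\alpha=[l_\alpha,r_\alpha)$, $\alpha\in\mathcal A$, and the return time $\tau$ is smooth on each $\Int I_\alpha$. Let $\pi_0(\alpha),\pi_1(\alpha)\in\{1,\dots,d\}$ be the positions of $I_\alpha$ and of $TI_\alpha$ in $I$. If $Xu=f$, then $g=u|_I$ satisfies
\begin{equation}\label{eq:cohT}
g\circ T-g=\varphi_f,\qquad\text{where}\quad\varphi_f(x)=\int_0^{\tau(x)}f(\psi_tx)\,dt.
\end{equation}

We regard $M'$ with its saddles removed as a surface whose boundary consists of the saddle loops. A loop with $M'$ on both sides thus counts as two boundary curves (see Remark~\ref{rem:two}). Solutions are sought on the end compactification $M'_e$ of this surface. A neighbourhood of an end in $M'_e$ is a union of consecutive closed sectors at one saddle, joined along separatrices which are not loops. Smoothness there refers to the chart $z$.

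\subsection{The scale of smoothness}\label{sec:scale}
Put $\eta(\delta)=-\delta\log\delta$ for $\delta\leq e^{-1}$ and $\eta(\delta)=e^{-1}$ otherwise. Let $\omega_0=\eta$, and let $\omega_a(\delta)=\delta^{1-a}$ for $0<a<1$. A \emph{regularity} $r$ is either a positive non-integer, with value $v(r)=r$, or a symbol $p+\eta$ with $p\in\Z_{\geq0}$, with value $v(r)=p+1$. Write
\[
v(r)=n-a,\qquad n=\lceil v(r)\rceil,\quad 0\leq a<1 .
\]
Then $C^r$ is the space of $C^{n-1}$-functions whose derivatives of order $n-1$ have a multiple of $\omega_a$ as a modulus of continuity, with its natural norm. We have $C^n\subset C^{(n-1)+\eta}\subset C^r\subset C^{n-1}$. On compact domains, pull-back by a smooth map is bounded on $C^r$.

\subsection{Invariant distributions}
Fix a saddle $\sigma$ and $k\geq0$, and write $m=m_\sigma$ and $\theta=e^{\iota\pi/m}$. Let $\sum_{i=0}^kc_iz^i\bar z^{k-i}$ be the term of degree $k$ in the Taylor expansion of $fV$ at $\sigma$. Call $j$ \emph{admissible} if $0\leq j\leq\min\{k,m-2\}$ and $j\not\equiv k-m+1\pmod m$. For admissible $j$ and for $0\leq l<2m$, the distributions of \cite{FK1} are
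\begin{align}
\fd^k_{\sigma,j}(f)&=k!\sum_{0\leq p\leq(k-j)/m}\frac{\binom{-(j+1)/m}{p}}{\binom{(k-m+1-j)/m}{p}}\,c_{j+pm},\label{def:d}\\
\fC^k_{\sigma,l}(f)&=k!\sum_{\substack{0\leq i\leq k\\ x_i,y_i\notin\Z}}\theta^{l(2i-k)}\,\fB(x_i,y_i)\,c_i.\label{def:C}
\end{align}
Here
\[
x_i=\frac{m-1-i}{m},\qquad y_i=\frac{m-1-k+i}{m},\qquad
\fB(x,y)=\frac{\pi e^{\iota\pi(y-x)/2}}{2^{x+y-2}}\,\frac{\Gamma_*(x+y-1)}{\Gamma(x)\Gamma(y)},
\]
where $\Gamma_*=\Gamma$ away from the poles and $\Gamma_*(-p)=(-1)^p/p!$ for $p\in\Z_{\geq0}$. Two orders are attached to these distributions:
\[
\fo(\sigma,k)=\frac{k-m_\sigma+2}{m_\sigma},\qquad\widehat{\fo}(\sigma,k)=k-m_\sigma+2 .
\]
For a real number $\rho$ we consider the following conditions on $f$:
\begin{itemize}
\item[$(\mathrm C_\rho)$] $\fC^k_{\sigma,l}(f)=0$ whenever $U_{\sigma,l}\subset M'$ and $\fo(\sigma,k)<\rho$;
\item[$(\mathrm D_\rho)$] $\fd^k_{\sigma,j}(f)=0$ whenever $\sigma\in M'$, $j$ is admissible and $\widehat{\fo}(\sigma,k)<\rho$.
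\end{itemize}

\subsection{Main results}
Let $m_*$ be the largest of the $m_\sigma$ with $\sigma\in M'$. For $\rho\geq-\frac{m_*-2}{m_*}$ put
\[
k_\rho=\begin{cases}\lceil m_*\rho+m_*-1\rceil&\text{if }\rho\leq-\frac{m_*-3}{m_*},\\[2pt]
\lceil m_*\rho+m_*-2\rceil&\text{otherwise.}\end{cases}
\]
The following are Theorems 1.1, 1.2 and 1.3 of \cite{FK1}. The space $C^{n+\pag}$ is recalled in Section~\ref{sec:spaces}.

\begin{theorem}\label{thm1}
Let $\rho\geq-\frac{m_*-2}{m_*}$, $n=\lceil\rho\rceil$ and $a=n-\rho$. If $f\in C^{k_\rho}(M)$ satisfies $(\mathrm C_\rho)$, then $\varphi_f\in C^{n+\pag}(\sqcup_{\alpha}I_\alpha)$ and
$\|\varphi_f\|_{C^{n+\pa}}\leq C\|f\|_{C^{k_\rho}(M)}$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $r$ be a regularity and $\rho=v(r)$. Let $f\in C^{k_\rho}(M)$ satisfy $(\mathrm C_\rho)$ and $(\mathrm D_\rho)$, and let $g\in C^r(I)$ satisfy $g\circ T-g=\varphi_f$. Then $g$ extends to a solution $u\in C^r(M'_e)$ of $Xu=f$, and
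\[
\|u\|_{C^r(M'_e)}\leq C\big(\|g\|_{C^r(I)}+\|f\|_{C^{k_\rho}(M)}\big).
\]
\end{theorem}

\begin{theorem}[optimal regularity]\label{thm3}
Let $r$ be a regularity, $\rho=v(r)$ and $f\in C^{k_\rho}(M)$. If $Xu=f$ has a solution $u\in C^r(M'_e)$, then $f$ satisfies $(\mathrm C_\rho)$ and $(\mathrm D_\rho)$.
\end{theorem}

Here and below, constants $C$ may depend on the flow, the domains and the exponents, but not on the functions being estimated.

\subsubsection*{Discussion of the proof}
The argument is shorter than that of \cite{FK1} for three reasons.

First, the $\fd^k_{\sigma,j}$ vanish exactly when the Taylor term of degree $k$ of $fV$ is the derivative of a polynomial along $VX$ (Lemma~\ref{lem:coker}). The necessity of $(\mathrm D_\rho)$ is then just Taylor's formula for $u$. In \cite{FK1} it is deduced from the existence theorem, expansions of the solution, a lemma on homogeneous functions and a binomial identity.

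Second, \cite{FK1} expands the primitive of each monomial along the flow as a function of two variables, with separate power and logarithmic cases. We compute no primitives. We use only the derivative of order $n+1$ of the integral across a sector. For this derivative the integral of a monomial converges on the whole line, and one formula covers all cases (Lemma~\ref{lem:beta}).

Third, all remainders are estimated by the scale-invariant inequality \eqref{eq:symbol}. It replaces the two four-parameter families of auxiliary functions in \cite[Section~3]{FK1}.

Several ideas are taken from \cite{FK0,FK1}. These are the coordinate $w=z^m$, the Taylor decomposition of $fV$, the comparison of the forward and backward primitives in a sector, and the induction along saddle loops. The beta integral and the recursions behind Lemmas~\ref{lem:coker} and~\ref{lem:beta} also occur in \cite{FK1}, the latter as relations between integrals modulo analytic functions. The cokernel in Lemma~\ref{lem:coker} is a graded piece of the Brieskorn module of $H$ \cite{Br}. Using such quotients and passage times to study the equation $\{H,u\}=h$ is classical in the symplectic theory of singularities; see \cite{CV,BGK,KM}. Finally, \cite{FK1} mentions, without describing it, a suggestion of Forni for simplifying the case without loops. We cannot compare our argument with that suggestion.

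No lemma of \cite{FK0,FK1} is used. Apart from the standard facts in Section~\ref{sec:special}, we quote only Cauchy's integral \eqref{eq:cauchy}.

\subsection{Structure of the paper}
Section~\ref{sec:spaces} contains elementary facts about the function spaces. Sections~\ref{sec:local} and~\ref{sec:passage} deal with one closed sector. The first explains the role of $\fd^k_{\sigma,j}$, the second that of $\fC^k_{\sigma,l}$, and together they give the local Theorem~\ref{thm:local}. The main theorems are deduced in Section~\ref{sec:global}.

\section{Functions with singular derivatives}\label{sec:spaces}

\begin{definition}[\cite{FK1}]
Let $n\geq0$ and $0\leq a<1$. A function $\varphi$ belongs to $C^{n+\pa}(\sqcup_\alpha I_\alpha)$ if it is $C^{n+1}$ on each $\Int I_\alpha$ and the finite limits
\[
L^+_\alpha=\lim_{s\searrow0}s^{1+a}D^{n+1}\varphi(l_\alpha+s),\qquad L^-_\alpha=\lim_{s\searrow0}s^{1+a}D^{n+1}\varphi(r_\alpha-s)
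\]
exist. Its norm is
\[
\|\varphi\|_{C^{n+\pa}}=\sum_{j=0}^n\|D^j\varphi\|_{L^1(I)}+\max_\alpha\sup_{x\in\Int I_\alpha}\operatorname{dist}(x,\partial I_\alpha)^{1+a}|D^{n+1}\varphi(x)| .
\]
It belongs to $C^{n+\pag}(\sqcup_\alpha I_\alpha)$ if, in addition,
\begin{equation}\label{eq:geom}
L^-_{\pi_0^{-1}(d)}L^-_{\pi_1^{-1}(d)}=0\quad\text{and}\quad L^+_{\pi_0^{-1}(1)}L^+_{\pi_1^{-1}(1)}=0 .
\end{equation}
\end{definition}

For $0<s\leq1$ put $\kappa_0(s)=1+|\log s|$, and $\kappa_a(s)=s^{-a}$ if $0<a<1$. In the rest of this section $r$ is a regularity and $v(r)=n-a$, as in Section~\ref{sec:scale}.

\begin{lemma}\label{lem:holder}
Let $\delta\leq1$, and let $\Omega$ be either $[0,\delta]$ or a closed circular sector with vertex $0$, radius $\delta$ and angle less than $\pi$. Suppose that $\phi\in C^n(\Omega\setminus\{0\})$ and $|D^j\phi(z)|\leq A\kappa_a(|z|)$ for $0\leq j\leq n$. Then $\phi$ extends to $\Omega$, and $\|\phi\|_{C^r(\Omega)}\leq CA$.
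\end{lemma}

\begin{proof}
Since $\kappa_a$ decreases, the integral of $\kappa_a(|z|)$ over a segment of length $\ell$ in $\Omega$ is at most $2\int_0^{\ell/2}\kappa_a\leq C\omega_a(\ell)$. So for $j<n$ the derivative $D^j\phi$ has modulus of continuity $CA\omega_a$, and it extends to $0$. It is bounded by $CA$ where $|z|=\delta$, and hence everywhere.
\end{proof}

\begin{lemma}\label{lem:converse}
Let $\phi\in C^r([0,\delta])\cap C^{n+1}((0,\delta])$ and $b<v(r)$. If $s^{n+1-b}D^{n+1}\phi(s)\to c$ as $s\to0$, then $c=0$.
\end{lemma}

\begin{proof}
Put $N=n+1$ and $\Delta_s\phi(x)=\phi(x+s)-\phi(x)$. As $s\to0$,
\[
(\Delta_s^N\phi)(s)=s^N\int_{[0,1]^N}D^N\phi\big(s(1+t_1+\dots+t_N)\big)\,dt=(cc'+o(1))s^b,
\]
where $c'=\int_{[0,1]^N}(1+t_1+\dots+t_N)^{b-N}dt>0$. On the other hand, $\phi\in C^r$ gives $|(\Delta_s^N\phi)(s)|=O(s^{n-1}\omega_a(s))=o(s^b)$.
\end{proof}

\begin{remark}[gluing]\label{rem:glue}
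Suppose that a function is $C^r$ on each of finitely many consecutive closed sectors with a common vertex, and is $C^{n-1}$ across the open rays between them. Then it is $C^r$ on their union, with norm at most $C$ times the sum of its norms on the sectors. Indeed, the derivatives of order less than $n$ agree at the vertex, by continuity along the rays. Moreover, a shortest path in the union splits into a bounded number of segments, each lying in one sector.
\end{remark}

\section{Local analysis in a sector}\label{sec:local}

\subsection{The model}
Fix $m\geq2$ and $0<\vep\leq1/2$, and put $\fo(k)=(k-m+2)/m$. On the angle $0\leq\Arg z\leq\pi/m$ we use the coordinate $w=z^m=\xi+\iota s$, which ranges over the closed upper half-plane. Let $S$ be the part of this angle where $|\xi|\leq\vep$ and $s\leq\vep$, and let $S^\pm=S\cap\{\pm\xi\geq0\}$. These sets lie in the disc $\cD=\{|z|^m\leq2\vep\}$. Smoothness on them always refers to the coordinate $z$. The model vector field is
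\[
Y=\tfrac1m\big(\bar z^{\,m-1}\partial_z+z^{m-1}\partial_{\bar z}\big)=|z|^{2m-2}\partial_\xi .
\]
Let $h$ be a function on $\cD$. We say that a continuous function $u$ on $S$ solves $Yu=h$ if, for $s>0$,
\[
\partial_\xi u=F_h,\qquad\text{where}\quad F_h(w)=|z|^{2-2m}h(z).
\]

If $h$ is of class $C^j$, then on $S\setminus\{0\}$
\begin{equation}\label{eq:symbol}
|w|^j|D^jF_h(w)|\leq C|z|^{2-2m}\sum_{i=0}^j|z|^i|D^ih(z)| .
\end{equation}
Here $F_h$ is differentiated in $w,\bar w$, and $h$ in $z,\bar z$. To see this, note that the operators $w^p\bar w^q\partial_w^p\partial_{\bar w}^q$ with $p+q\leq j$ span the same space as the operators $(w\partial_w)^p(\bar w\partial_{\bar w})^q$ with $p+q\leq j$, and likewise for $z$. Moreover, $w\partial_w=\frac1mz\partial_z$ and $\bar w\partial_{\bar w}=\frac1m\bar z\partial_{\bar z}$, and these two operators multiply $|z|^{2-2m}$ by a constant.

Let $\cP_k$ be the space of homogeneous polynomials of degree $k$ in $z,\bar z$, with $\cP_k=0$ for $k<0$. Let $h_k\in\cP_k$ be the Taylor term of degree $k$ of $h$ at $0$. We write $\fd^k_j(h)$ and $\fC^k(h)$ for the right-hand sides of \eqref{def:d} and \eqref{def:C}, with $l=0$ and with $c_i$ the coefficients of $h_k$.

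\subsection{The distributions $\fd^k_j$ and polynomial solutions}
The field $Y$ maps $\cP_{k-m+2}$ into $\cP_k$.

\begin{lemma}\label{lem:coker}
We have $h_k\in Y\cP_{k-m+2}$ if and only if $\fd^k_j(h)=0$ for all admissible $j$.
\end{lemma}

\begin{proof}
If $k\leq m-2$, then $Y\cP_{k-m+2}=0$, every $0\leq j\leq k$ is admissible, and $\fd^k_j(h)=k!\,c_j$. So let $k\geq m-1$, and put $e_i=z^i\bar z^{k-i}$. The space $Y\cP_{k-m+2}$ is spanned by the vectors
\[
mY(z^{i+1}\bar z^{\,k-m+1-i})=(i+1)e_i+(k-m+1-i)e_{i+m},\qquad-1\leq i\leq k-m+1 .
\]
For $0\leq i\leq k-m$ both coefficients are non-zero. The quotient of $\cP_k$ by the vectors with these indices has the basis $e_0,\dots,e_{m-1}$, and in it $e_{j+pm}=b_{j,p}e_j$, where
\[
b_{j,p}=\prod_{q=0}^{p-1}\frac{-(j+1)-qm}{k-m+1-j-qm}=\frac{\binom{-(j+1)/m}{p}}{\binom{(k-m+1-j)/m}{p}}\neq0 .
\]
The two remaining vectors are non-zero multiples of $e_{m-1}$ and $e_{k-m+1}$. They remove exactly the basis elements whose index is not admissible. Hence the $e_j$ with $j$ admissible form a basis of $\cP_k/Y\cP_{k-m+2}$. The coordinates of $h_k$ in this basis are $\sum_pb_{j,p}c_{j+pm}=\fd^k_j(h)/k!$.
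\end{proof}

\begin{lemma}\label{lem:dnec}
Let $n\geq1$ and $h\in C^{n+m-2}(\cD)$. If $Yu=h$ has a solution $u\in C^{n-1}(S)$, then $\fd^k_j(h)=0$ for all $k<n+m-2$ and all admissible $j$.
\end{lemma}

\begin{proof}
Let $P$ be the Taylor polynomial of $u$ of degree $n-1$ at the vertex, so that $u-P=o(|z|^{n-1})$ on $S$. By Lemma~\ref{lem:coker}, it suffices to show that $h-YP$ has no non-zero Taylor term of degree less than $n+m-2$. Suppose that it has one, and let $q\in\cP_k$ be the lowest. Put $u_\lambda(z)=\lambda^{m-2-k}(u-P)(\lambda z)$. Since $k-m+2\leq n-1$, as $\lambda\searrow0$ we have, uniformly on $S$,
\[
u_\lambda\to0\qquad\text{and}\qquad Yu_\lambda(z)=\lambda^{-k}(h-YP)(\lambda z)\to q(z).
\]
Integrating along orbit segments of $Y$ gives $q=0$ on $S$, a contradiction.
\end{proof}

\subsection{Solutions on half-sectors}
On $S^\pm\setminus\{0\}$ define
\[
u^\pm(z)=U^\pm(w)=\int_{\pm\vep}^{\xi}F_h(x+\iota s)\,dx .
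\]

\begin{lemma}\label{lem:half}
Let $n\geq1$ and $h\in C^{n+m-2}(\cD)$, and suppose that $h_k=0$ for $k<n+m-2$. Then $u^\pm\in C^{(n-1)+\eta}(S^\pm)$, with norm at most $C\|h\|_{C^{n+m-2}}$.
\end{lemma}

\begin{proof}
Assume that $\|h\|_{C^{n+m-2}}=1$, and fix $0\leq i\leq n$. By Taylor's formula and \eqref{eq:symbol},
\begin{equation}\label{eq:Fbound}
|D^jF_h(w)|\leq C|w|^{n/m-1-j}\leq C|w|^{i/m-1-j},\qquad0\leq j\leq n .
\end{equation}
We claim that
\begin{equation}\label{eq:Ubound}
|D^jU^\pm(w)|\leq C|w|^{i/m-j}\kappa_0(|w|),\qquad i/m\leq j\leq i .
\end{equation}
A derivative of $U^\pm$ of order $j$ which involves $\partial_\xi$ is a derivative of $F_h$ of order $j-1$, so \eqref{eq:Fbound} applies. For the remaining derivative, note that $|x+\iota s|\geq|w|$ on the path of integration. Since $i/m-j\leq0$, this gives
\[
|\partial_s^jU^\pm(w)|\leq C|w|^{i/m-j}\int_{|\xi|}^\vep\frac{dx}{x+s}\leq C|w|^{i/m-j}\kappa_0(|w|),
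\]
and \eqref{eq:Ubound} follows.

By the chain rule, a derivative of $u^\pm(z)=U^\pm(z^m)$ of order $i$ is a sum of derivatives of $U^\pm$ of orders $j\leq i$, each multiplied by an element of $\cP_{mj-i}$. In particular, only orders $j\geq i/m$ occur. Hence \eqref{eq:Ubound} gives $|D^iu^\pm(z)|\leq C\kappa_0(|z|)$ for every $i\leq n$. This is a $C^n$-bound away from the vertex, and near the vertex Lemma~\ref{lem:holder} applies.
\end{proof}

\section{Local analysis of the passage integral}\label{sec:passage}

The local counterpart of $\varphi_f$ is the \emph{passage integral}
\[
\Phi_h(s)=\int_{-\vep}^\vep F_h(\xi+\iota s)\,d\xi,\qquad0<s\leq\vep .
\]

\subsection{An integral formula for $\fC^k$}
Cauchy's beta integral \cite[(5.12.8)]{DLMF} states that, for $s>0$ and real $p,q$ with $p+q>1$,
\begin{equation}\label{eq:cauchy}
\int_\R\frac{d\xi}{(s-\iota\xi)^{p}(s+\iota\xi)^{q}}=2\pi(2s)^{1-p-q}\,\frac{\Gamma(p+q-1)}{\Gamma(p)\Gamma(q)} .
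\end{equation}
The powers are principal, and $1/\Gamma$ is the entire function, which vanishes on $\Z_{\leq0}$.

\begin{lemma}\label{lem:beta}
Let $k\geq0$ and $N\geq1$ be integers with $N>\fo(k)$. There is a constant $\gamma_{k,N}\neq0$ such that, for all $h\in C^k(\cD)$ and $s>0$,
\[
\int_\R\partial_s^NF_{h_k}(\xi+\iota s)\,d\xi=\gamma_{k,N}\,\fC^k(h)\,s^{\fo(k)-N}.
\]
\end{lemma}

\begin{proof}
By linearity we may take $h=z^i\bar z^{k-i}$. Then $F_h=w^{-x}\bar w^{-y}$ with $x=x_i$, $y=y_i$ and $x+y=1-\fo(k)$. Since $\partial_s=2\iota\partial_w-\iota\partial_\xi$, we have
\[
\partial_s^NF_h=(2\iota\partial_w)^NF_h+\partial_\xi G,
\]
where $G$ is a linear combination of derivatives of $F_h$ of order $N-1$. Thus $G=O(|w|^{\fo(k)-N})$ vanishes at infinity, and $\partial_\xi G$ has integral zero. Next,
\[
(2\iota\partial_w)^NF_h=(-2\iota)^Nx(x+1)\cdots(x+N-1)\,w^{-x-N}\bar w^{-y}.
\]
Write $w=e^{\iota\pi/2}(s-\iota\xi)$ and apply \eqref{eq:cauchy} with $p=x+N$ and $q=y$. Since $x(x+1)\cdots(x+N-1)/\Gamma(x+N)=1/\Gamma(x)$, we obtain
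\[
\int_\R\partial_s^NF_h\,d\xi=(-1)^N\,\frac{\pi e^{\iota\pi(y-x)/2}}{2^{x+y-2}}\,\frac{\Gamma(N-\fo(k))}{\Gamma(x)\Gamma(y)}\,s^{\fo(k)-N}.
\]
As $x,y<1$, this vanishes when $x$ or $y$ is an integer. These are the terms omitted in \eqref{def:C}. So the lemma holds with
\[
\gamma_{k,N}=\frac{(-1)^N\Gamma(N-\fo(k))}{k!\,\Gamma_*(-\fo(k))}.\qedhere
\]
\end{proof}

\subsection{Regularity of the passage integral}\label{sec:regpass}
For the rest of the section fix $\rho>-1$, and put
\[
n=\lceil\rho\rceil,\qquad a=n-\rho,\qquad N=n+1,\qquad K=\min\{k\geq0:\fo(k)\geq\rho\}.
\]
Since $n=\fo(mn+m-2)$, we have $\rho\leq\fo(K)\leq n$. Let $h\in C^{\max\{K,N\}}(\cD)$, and let $\|h\|$ be its norm in this space.

\begin{proposition}\label{prop:passage}
\textup{(i)} If $\fC^k(h)=0$ for all $k<K$, then $s^{1+a}D^{n+1}\Phi_h(s)$ has a limit as $s\to0$, and
\[
|D^{n+1}\Phi_h(s)|\leq C\|h\|s^{-1-a},\qquad|D^j\Phi_h(s)|\leq C\|h\|\kappa_a(s)\quad(0\leq j\leq n).
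\]

\textup{(ii)} Let $\rho=v(r)$ for a regularity $r$. Then $\Phi_h$ extends to an element of $C^r([0,\vep])$ if and only if $\fC^k(h)=0$ for all $k<K$. In that case $\|\Phi_h\|_{C^r}\leq C\|h\|$.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{eq:expansion}
D^N\Phi_h(s)=\sum_{k=0}^K\gamma_{k,N}\fC^k(h)s^{\fo(k)-N}+E(s)s^{\fo(K)-N},
\end{equation}
where $|E|\leq C\|h\|$ and $E(s)\to0$ as $s\to0$. Write $h=h_0+\dots+h_K+R$ and differentiate under the integral sign.

Let $k\leq K$. For $|\xi|\geq\vep$ we have $|\partial_s^NF_{h_k}|\leq C\|h\|\xi^{-2}$, because $\fo(k)-1-N\leq-2$. So replacing $\int_{-\vep}^\vep$ by $\int_\R$ changes $D^N\Phi_{h_k}$ by $O(\|h\|)$, which contributes $O(\|h\|s)$ to $E$. Lemma~\ref{lem:beta} now gives the sum in \eqref{eq:expansion}.

For $i\leq N$, the function $|z|^{i-K}|D^iR(z)|$ is at most $C\|h\|$ and tends to $0$ as $z\to0$. This is Taylor's formula when $i\leq K$, and it holds for $i>K$ because $D^iR$ is bounded. By \eqref{eq:symbol},
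\[
\partial_s^NF_R(w)=\beta(w)|w|^{\fo(K)-1-N},\qquad|\beta|\leq C\|h\|,\quad\lim_{w\to0}\beta(w)=0 .
\]
After the substitution $\xi=sx$, the contribution of $R$ to $E(s)$ is
\[
\int_{|x|\leq\vep/s}\beta\big(s(x+\iota)\big)\,|x+\iota|^{\fo(K)-1-N}\,dx .
\]
The integrand is bounded by $C\|h\|/(1+x^2)$. Hence the integral is $O(\|h\|)$, and it tends to $0$ by dominated convergence. This proves \eqref{eq:expansion}.

Under the hypothesis of (i), formula \eqref{eq:expansion} reads
\[
s^{1+a}D^{n+1}\Phi_h(s)=\big(\gamma_{K,N}\fC^K(h)+E(s)\big)s^{\fo(K)-\rho}.
\]
This gives the limit and the first bound. The other bounds follow by integrating from $s=\vep$, where all derivatives of order at most $n$ are $O(\|h\|)$.

In (ii), sufficiency and the estimate follow from (i) and Lemma~\ref{lem:holder}. Conversely, suppose that $\fC^k(h)\neq0$ for some $k<K$, and take the least such $k$. By \eqref{eq:expansion}, $s^{N-\fo(k)}D^N\Phi_h(s)$ has a non-zero limit at $0$. Since $\fo(k)<\rho$, Lemma~\ref{lem:converse} shows that $\Phi_h\notin C^r$.
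\end{proof}

\subsection{Solutions on a closed sector}

\begin{theorem}\label{thm:local}
Let $r$ be a regularity and $\rho=v(r)$, and let $h$ be as in Section~\ref{sec:regpass}. The equation $Yu=h$ has a solution $u\in C^r(S)$ if and only if
\begin{itemize}
\item[(a)] $\fC^k(h)=0$ whenever $\fo(k)<\rho$, and
\item[(b)] $\fd^k_j(h)=0$ whenever $k-m+2<\rho$ and $j$ is admissible.
\end{itemize}
In that case there is a solution with $\|u\|_{C^r(S)}\leq C\|h\|$.
\end{theorem}

\begin{proof}
Condition (a) concerns $k<K$, and (b) concerns $k<n+m-2$. Note that $n+m-2\leq\lceil m\rho\rceil+m-2=K$.

Let $u\in C^r(S)$ be a solution. Then (b) holds by Lemma~\ref{lem:dnec}. The function
\[
\Phi_h(s)=u\big((\vep+\iota s)^{1/m}\big)-u\big((-\vep+\iota s)^{1/m}\big)
\]
belongs to $C^r([0,\vep])$, so (a) holds by Proposition~\ref{prop:passage}(ii).

Conversely, assume (a) and (b). By Lemma~\ref{lem:coker} there is a polynomial $P$ of degree less than $n$, with coefficients $O(\|h\|)$, such that $YP=\sum_{k<n+m-2}h_k$. Replacing $h$ by $h-YP$ only deletes some Taylor terms, so it preserves (a). We may therefore assume that $h_k=0$ for $k<n+m-2$. For $s>0$ put
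\[
u(z)=\int_{-\vep}^\xi F_h(x+\iota s)\,dx=
\begin{cases}u^-(z)&\text{on }S^-,\\ u^+(z)+\Phi_h(\Im z^m)&\text{on }S^+.\end{cases}
\]
This is a solution, and it is $C^n$ where $s>0$. By Lemma~\ref{lem:half} and Proposition~\ref{prop:passage}(ii), it extends to a $C^r$-function of norm at most $C\|h\|$ on each of $S^-$ and $S^+$. Remark~\ref{rem:glue} completes the proof.
\end{proof}

\section{Global properties}\label{sec:global}

\subsection{From the model to the surface}
Choose $\vep$ so small that the discs $\{|z|^{m_\sigma}\leq2\vep\}$ lie in the charts $U_\sigma$ and are disjoint from each other and from $I$. Consider a sector $U_{\sigma,l}\subset M'$, and put $m=m_\sigma$ and $\theta=e^{\iota\pi/m}$. We identify the closed sector $S_{\sigma,l}=\theta^lS$ with $S$ by the rotation, and attach to it the function
\[
h(z)=m^{-2}(fV)(\theta^lz).
\]
By \eqref{eq:flow}, in the rotated coordinate $X=(-1)^lm^2V^{-1}Y$, and $s=|H|$ on $S$. It follows that:
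\begin{itemize}
\item the equation $Xu=f$ on $S_{\sigma,l}$ is the equation $Y((-1)^lu)=h$ on $S$;
\item the time integral of $f$ along the orbit segment which crosses $S_{\sigma,l}$ at level $s>0$ is $\Phi_h(s)$.
\end{itemize}
The rotation multiplies the coefficient of $z^i\bar z^{k-i}$ by $\theta^{l(2i-k)}$, and $\theta^{2m}=1$. Hence
\begin{equation}\label{eq:dict}
\fC^k(h)=m^{-2}\fC^k_{\sigma,l}(f),\qquad\fd^k_j(h)=m^{-2}\theta^{l(2j-k)}\fd^k_{\sigma,j}(f).
\end{equation}

We check that $f\in C^{k_\rho}(M)$ is smooth enough for Section~\ref{sec:regpass}, that is, $\max\{K,n+1\}\leq k_\rho$. Since $m\leq m_*$, we have $K\leq\lceil m_*(\rho+1)-2\rceil\leq k_\rho$. By definition, $k_\rho\geq1$ always, $k_\rho\geq2$ if $\rho>0$, and $k_\rho\geq\lceil2\rho\rceil\geq\lceil\rho\rceil+1$ if $\rho>1$. So $k_\rho\geq n+1$ in all cases. In particular, $\|h\|\leq C\|f\|_{C^{k_\rho}}$.

Each sector is bounded by one incoming and one outgoing separatrix. If the outgoing one is a loop, then the orbits leaving the sector at a small level $s>0$ follow the loop and enter a sector at the same level $s$. We call the latter the \emph{successor} of the former. Reversing time, we see that a sector whose incoming separatrix is a loop is the successor of exactly one sector. A cycle of successors would produce periodic orbits in $M'$. Therefore the sectors in $M'$ split into finite \emph{chains} of successors. The first incoming and the last outgoing separatrix of a chain are not loops, so both of them cross $\Int I$.

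\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The transit time between two smooth transversals, near a compact orbit segment joining them, is a smooth function of the initial point. So the integral of $f$ over the transit is a $C^{n+1}$-function of the initial point, with norm at most $C\|f\|_{C^{n+1}}$. We call such a function a \emph{regular term}. Near each point of $\Int I_\alpha$, the function $\varphi_f$ is a regular term.

Now let $x_s=l_\alpha+s$ or $x_s=r_\alpha-s$, with $s>0$ small. There are two possibilities. The orbits of the points $x_s$ may return to $I$ along a compact segment of the orbit of $x_0$. Otherwise they follow that orbit towards a saddle, cross the sectors of one chain at level $s$, and return to $I$ along a compact segment of the last outgoing separatrix. Thus
\begin{equation}\label{eq:chain}
\varphi_f(x_s)=\sum_h\Phi_h(s)+\text{finitely many regular terms},
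\end{equation}
where $h$ runs over the functions attached to the sectors of the chain. The sum is empty if $\tau(x_s)$ stays bounded. By $(\mathrm C_\rho)$ and \eqref{eq:dict}, Proposition~\ref{prop:passage}(i) applies to each $h$. Since $\kappa_a$ is integrable, we get $\varphi_f\in C^{n+\pa}$ together with the required bound.

It remains to check \eqref{eq:geom}. An end of $I$ lies on a separatrix which is not a saddle connection. So one of its two half-orbits is dense and crosses $\Int I$. Hence $\tau$ or $\tau\circ T^{-1}$ is bounded near this end. For the right end of $I$, this means that the sum in \eqref{eq:chain} is empty at $r_\alpha$ for $\alpha=\pi_0^{-1}(d)$ or for $\alpha=\pi_1^{-1}(d)$. For that $\alpha$ we have $L^-_\alpha=0$. The left end of $I$ gives the other half of \eqref{eq:geom} in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $M^\circ$ be $M'$ without its saddles and saddle loops. Every orbit in $M^\circ$ crosses $\Int I$. Define $u$ on $M^\circ$ by
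\begin{equation}\label{eq:defu}
u(\psi_tx)=g(x)+\int_0^tf(\psi_{t'}x)\,dt',\qquad x\in\Int I,\ t\in\R .
\end{equation}
This is consistent by \eqref{eq:cohT} on the orbits which avoid the endpoints of the $I_\alpha$, and by continuity on the others. The function $u$ satisfies \eqref{eq:coh} on $M^\circ$.

We say that $u$ is \emph{controlled} on a set if it has a $C^r$-extension to that set with norm at most $C(\|g\|_{C^r}+\|f\|_{C^{k_\rho}})$. We call a point of $M'_e$ \emph{good} if $u$ is controlled on a neighbourhood of it which does not depend on $f$ and $g$. It suffices to show that every point is good. Indeed, $M^\circ$ is dense in the compact space $M'_e$, so the local extensions fit together, the global estimate follows, and \eqref{eq:coh} extends by continuity.

\emph{Step 1. Non-stationary orbits.} Since $f\in C^n$, formula \eqref{eq:defu} in a flow box shows that the points of $\Int I$ are good. By \eqref{eq:coh}, if one point of a non-stationary orbit in $M'_e$ is good, then all its points are good. This also applies to the boundary loops. In particular, all points of $M^\circ$ are good.

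\emph{Step 2. Sectors.} Let $S_{\sigma,l}\subset M'$ be a sector whose incoming separatrix consists of good points. By \eqref{eq:dict} and Theorem~\ref{thm:local}, there is a solution $u_0\in C^r(S_{\sigma,l})$ of $Xu_0=f$ with norm at most $C\|f\|_{C^{k_\rho}}$. The difference $u-u_0$ is constant along the orbit segments in the sector, so
\[
u=u_0+b(s)\qquad\text{for }s>0 .
\]
The side through which orbits enter the sector is a smooth curve parametrized by $s$, and it starts at a good point. Restricting to this side, we see that $\|b\|_{C^r([0,\delta])}\leq C(\|g\|_{C^r}+\|f\|_{C^{k_\rho}})$ for some $\delta>0$. Since $s$ is a polynomial in $z,\bar z$ on the sector, $u$ is controlled on $S_{\sigma,l}\cap\{s\leq\delta\}$.

If the outgoing separatrix is a loop, then this set is a neighbourhood in $M'_e$ of some points of the loop. By Step~1 the whole loop is good, so the same argument applies to the successor. The first incoming separatrix of each chain lies in $M^\circ$. By induction along the chains, all loops are good, and $u$ is controlled near the vertex in every closed sector of $M'$.

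\emph{Step 3. Ends.} A neighbourhood of an end is a union of consecutive closed sectors, joined along separatrices contained in $M^\circ$. By Steps~1 and~2 and Remark~\ref{rem:glue}, the end is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
The function $u$ restricts to a $C^r$-solution on each closed sector $S_{\sigma,l}\subset M'$, and every saddle in $M'$ has at least one such sector. Theorem~\ref{thm:local} and \eqref{eq:dict} give $(\mathrm C_\rho)$ and $(\mathrm D_\rho)$.
\end{proof}

\begin{remark}\label{rem:two}
The convention that the two sides of a loop are distinct in $M'_e$ is implicit in \cite[Section~5]{FK1}, where the solution is extended to a loop from each side separately. Theorem~\ref{thm2} needs it. Suppose that the flow has just one loop and that $M'$ lies on both sides of it. Take $u\in C^\infty(M'_e)$ which is locally constant near the ends, equal to $0$ near one side of the loop and equal to $1$ near the other. Then $f=Xu$ is smooth on $M$ and vanishes near the saddles. By minimality, any other continuous solution on $M^\circ$ differs from $u$ by a constant, so none is continuous across the loop.
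\end{remark}

\end{document}
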